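\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,paralist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cA}{\mathscr A}
\newcommand*{\cB}{\mathscr B}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\cG}{\mathscr G}
\newcommand*{\sE}{\mathsf E}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ol}{\overline}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes}_{#1}}
\newenvironment{items}{\begin{compactenum}[\upshape (i)]}{\end{compactenum}}

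\begin{document}
\title[Nonformal deformations of Stein algebras]{Nonformal deformations\\
of the algebras of holomorphic functions\\ on Stein Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every holomorphic Poisson structure on a Stein manifold $X$ has a
nonformal deformation quantization by Fr\'echet--Arens--Michael algebras. More exactly,
every star product on $X$ comes by extension of scalars from a
Fr\'echet--Arens--Michael $\cO(\CC)$-algebra whose fiber over $0$ is the whole of $\cO(X)$.
The associated bundle is continuous and is a strict deformation quantization in
Rieffel's sense. For every quadratic Poisson structure and every ball in $\CC^n$ centered
at $0$, we also construct a deformation with fibers of polynomial growth and with a
separating family of holomorphic functionals. Neither property can be achieved in general:
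the first requires a Poisson trace, and the second requires a zero of the Poisson structure.
Finally, we show that an Arens--Michael deformation with nonzero bracket is never
topologically projective. This proves Pirkovskii's conjecture on the quantum ball.
\end{abstract}

\maketitle

\section{Introduction}

The existence problem of formal deformation quantization \cite{BFFLS} was solved by
Kontsevich \cite{K03}: each Poisson bracket is the first order term of a star product.
A star product is a power series in a parameter $h$, and it usually diverges. Nonformal
deformation theory looks for families of algebras in which $h$ is a number.
Rieffel \cite{Rf} uses continuous fields of $C^*$-algebras, Pflaum and Schottenloher
\cite{PS} use topologically free modules over holomorphic functions of $h$, and
Waldmann and his collaborators find subalgebras on which particular star products
converge \cite{Wal,EHW}; see also \cite{BS}.

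Pirkovskii \cite{Pir} proposed a framework designed for the full algebra $\cO(X)$ of
holomorphic functions on a Stein manifold. His deformations are Fr\'echet algebras over
$\cO(\Omega)$, $\Omega\subset\CC$, which need not be free, but whose fibers form a
continuous bundle. He constructed such algebras for the relations $x_jx_k=qx_kx_j$ on the
polydisk and on the ball. They are Arens--Michael algebras, they give strict deformation
quantizations, and extension of scalars turns them into formal deformations.
He pointed out that the subject has no general existence results. He also conjectured
that the deformation of the ball is not topologically projective \cite[Remark~6.6]{Pir},
and asked whether the corresponding formal deformation of an arbitrary open subset of
$\CC^n$ is an Arens--Michael algebra \cite[Remark~9.6]{Pir}.

Our main result, Theorem~\ref{thm:main}, solves the existence problem in this framework.
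\emph{Every star product on every Stein manifold comes from a nonformal deformation
having all the properties just listed.} We assume neither convergence nor any growth
estimate for the star product.

At first sight this is impossible already for the symplectic plane, since the
Wintner--Wielandt theorem forbids $[x,y]=1$ in a nonzero Banach algebra. However, a formal
deformation sees this relation only up to an error smaller than every power of $h$.
Tao \cite{Tao}, continuing work of Popa \cite{Popa}, showed that $[x,y]=1$ can be solved
up to an error $\eps$ by operators whose norms are polynomial in $\log(1/\eps)$.
We substitute these operators for the coordinates and the partial derivatives in the left
regular representation of a star product. Their logarithmic growth is absorbed by the powers
of $h$, whatever the orders of the differential operators are.

The fibers of our deformation over $h\ne 0$ are copies of Taylor's algebra of free entire
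functions. Thus the Poisson structure is recorded by the way in which the fibers
degenerate to $\cO(X)$, and not by any single fiber over $h\ne0$. Large fibers also occur in Li's
strict quantizations of smooth manifolds \cite{Li}. In our setting they cannot be avoided:
by Theorem~\ref{thm:trace}, fibers of the size of a Stein algebra exist only if $\cO(X)$ has a
Poisson trace not vanishing at $1$. Likewise, the elements of our deformation are holomorphic in
$h\neq 0$, but may be singular at $h=0$. By Theorem~\ref{thm:zero}, a single nonzero
functional that is holomorphic at $h=0$ forces the Poisson structure to have a zero.
The same theorem shows that topological projectivity forces the Poisson structure
to vanish identically. Hence no Arens--Michael deformation of a Stein algebra with nonzero
bracket is free in the sense of \cite{PS}, and the conjecture of \cite{Pir} follows.

For quadratic brackets both obstructions vanish. In Theorem~\ref{thm:quad} we construct,
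for \emph{every} quadratic bracket and for the ball of \emph{any} norm, a deformation with
fibers of polynomial growth and with enough holomorphic functionals. We do not
determine all Poisson structures for which such deformations exist. Nor do we address the
convergence of Kontsevich's own series for quadratic brackets, for which see \cite{K01,MPS}.

The paper is organized as follows. Section~\ref{sect:prelim} fixes the terminology.
In Section~\ref{sect:asympt} we answer the question of \cite[Remark~9.6]{Pir} and construct
asymptotic representations of star products. The main theorem is proved in
Sections~\ref{sect:constr}--\ref{sect:rel}. Section~\ref{sect:quad} deals with quadratic
brackets, and Sections~\ref{sect:nonproj} and~\ref{sect:size} with the obstructions.

\section{Preliminaries and notation}
\label{sect:prelim}

Algebras and their homomorphisms are complex and unital. An \emph{Arens--Michael algebra}
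is a complete topological algebra whose topology is given by submultiplicative seminorms.
We write $\DD^d_r$ for the open polydisk of radius $r$ in $\CC^d$, and $W_m$ for the set of
words in the letters $1,\dots,m$, including the empty word. Given
$\alpha=(\alpha_1,\dots,\alpha_k)\in W_m$, we put $|\alpha|=k$ and
$t_\alpha=t_{\alpha_1}\cdots t_{\alpha_k}$. Taylor's algebra of \emph{free entire functions}
\cite{Tay} is
\[
\cF(\CC^m)=\Bigl\{v=\sum_{\alpha\in W_m}c_\alpha\zeta_\alpha :
\|v\|_t=\sum_\alpha|c_\alpha|t^{|\alpha|}<\infty\ \ \forall t>0\Bigr\}.
\]
Each $m$-tuple in an Arens--Michael algebra is the image of $(\zeta_1,\dots,\zeta_m)$ under a
unique continuous homomorphism.

Let $X$ be a Stein manifold of dimension $d\ge1$. We use three classical facts:
$X$ has a closed embedding into some $\CC^m$; the restriction map
$\cO(\CC^m)\to\cO(X)$ is onto; and each continuous character of $\cO(X)$ is a point evaluation.

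A \emph{star product} on a complex manifold $X$ is an associative multiplication with
identity $1$ on $\cO(X)[[h]]$, obtained by $\CC[[h]]$-bilinear extension from
\[
f\star g=fg+\sum_{k\ge1}h^kC_k(f,g)\qquad(f,g\in\cO(X)),
\]
where the $C_k$ are holomorphic bidifferential operators. Its Poisson bracket is given by
$i\{f,g\}=C_1(f,g)-C_1(g,f)$. We give $\cO(X)[[h]]$ the product topology.
Every holomorphic Poisson structure on a Stein manifold has a star product. Indeed, the global
form of Kontsevich's product is given by universal expressions in the bivector and in a
torsion-free connection (see \cite[\S1.2]{K01} and \cite{Dol,ACG}), and a holomorphic
torsion-free connection exists by Cartan's Theorem~B.

Let $\Omega\subset\CC$ be a domain with coordinate $h$, and let $R$ be a Fr\'echet
$\cO(\Omega)$-algebra. Its \emph{fiber} over $\lambda\in\Omega$ is
$R_\lambda=R/\ol{(h-\lambda)R}$, and $r_\lambda$ denotes the class of $r\in R$.
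A continuous seminorm $P$ on $R$ induces the quotient seminorm
\[
P^\lambda(r)=P^\lambda(r_\lambda)=\inf_{b\in R}P\bigl(r-(h-\lambda)b\bigr),
\]
which is upper semicontinuous in $\lambda$. The bundle $\sE(R)=\bigsqcup_\lambda R_\lambda$ is
topologized by the tubes
\[
\{v\in R_\lambda:\lambda\in U,\ P^\lambda(v-r_\lambda)<\eps\}
\qquad(U\subset\Omega\text{ open},\ r\in R,\ \eps>0).
\]
It is \emph{continuous} if the family of quotient seminorms is equivalent, with constants
independent of $\lambda$, to a family of fiberwise seminorms that are continuous on $\sE(R)$.
See \cite[Appendix~A]{Pir}.

\begin{definition}
Let $X$ be a Stein Poisson manifold, and let $\Omega$ be an open disk centered at $0$
(possibly $\Omega=\CC$). A \emph{deformation} of $\cO(X)$ over $\Omega$ is a
Fr\'echet--Arens--Michael $\cO(\Omega)$-algebra $R$ with a continuous surjective homomorphism
$\sigma\colon R\to\cO(X)$ such that $h$ is not a zero divisor in $R$, $\Ker\sigma=hR$, and
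\[
\sigma\bigl((ih)^{-1}[a,b]\bigr)=\{\sigma a,\sigma b\}\qquad(a,b\in R).
\]
We call $R$ \emph{continuous} if $\sE(R)$ is continuous.
\end{definition}

By the Open Mapping Theorem, $R_0\cong\cO(X)$, and division by $h$ is continuous on $hR$.

Let $\cA\subset\cO(X)$ be a dense Poisson subalgebra. A continuous bundle $\sE(R)$ is a
\emph{strict Fr\'echet deformation quantization} of $\cA$ \cite[Definition~8.2]{Pir} if we are given
linear isomorphisms $j_\lambda$ of $\cA$ onto dense subalgebras of $R_\lambda$, with $j_0$ the
inclusion, such that
\begin{equation}
\label{Rieffel}
\lambda^{-1}[j_\lambda f,j_\lambda g]-ij_\lambda\{f,g\}\to0\quad\text{in $\sE(R)$ as }\lambda\to0
\qquad(f,g\in\cA).
\end{equation}

\section{Asymptotic representations of star products}
\label{sect:asympt}

Fix a star product on a complex manifold $X$ of dimension $d$, and let $A=(\cO(X)[[h]],\star)$.
For $a=\sum_k a_kh^k\in A$, define differential operators $L_k(a)$ on $X$ by
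$a\star g=\sum_kh^kL_k(a)g$. Then $L_0(a)=a_0$, $L_k(a)1=a_k$, and
\begin{equation}
\label{L}
L_k(a\star b)=\sum_{j+l=k}L_j(a)L_l(b),\qquad L_{k+1}(ha)=L_k(a).
\end{equation}
On a relatively compact chart, the order of $L_k(a)$ is bounded independently of $a$, and
its coefficients depend linearly and continuously on $a$.

\begin{prop}
\label{prop:AM}
$A$ is an Arens--Michael algebra. In particular, so is the algebra $\cO_{\mathrm{fdef}}(U)$ of
\cite{Pir}, for every open set $U\subset\CC^n$.
\end{prop}
\begin{proof}
Given a compact set $K\subset X$ and $N\in\N$, choose open sets
$K\subset U_N\Subset\dots\Subset U_0\Subset X$. Let $A$ act on the Banach space
$\bigoplus_{j=0}^NH^\infty(U_j)$ by
\[
a\cdot(g_j)_j=\Bigl(\sum_{k+j=l}(L_k(a)g_j)|_{U_l}\Bigr)_l.
\]
The operator $L_0(a)$ has order zero, and for $k\ge1$ the Cauchy estimates apply.
Together with \eqref{L}, this shows that the operator norm is a continuous submultiplicative
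seminorm on $A$. Applying $a$ to $(1,0,\dots,0)$, we see that this seminorm dominates
$\max_{l\le N}\max_K|a_l|$.
\end{proof}

We need the following result.

\begin{theorem}[Tao \cite{Tao}]
Let $H$ be an infinite-dimensional Hilbert space. For each $\eps\in(0,1/2]$ there exist
$D,Y\in\cB(H)$ such that $\|[D,Y]-1\|\le\eps$ and $\|D\|\|Y\|\le C\log^5(1/\eps)$, where $C$ is
an absolute constant.
\end{theorem}

For each $n\ge1$, take $\eps=e^{-n^2}$ and rescale the pair so that $\|Y\|=1/n$ and
$\|D\|\le Cn^{11}$. Let $D_j,Y_j$ be the copies of $D,Y$ acting on the $j$th factor of the Hilbert
tensor power $H^{\otimes d}$; we suppress their dependence on $n$. In the Banach algebra
\[
B=C\bigl(\ol{\DD^d_1},\cB(H^{\otimes d})\bigr)
\]
consider the commuting elements $Z_j=z_j+Y_j$, of norm at most $2$. For
$f=\sum_\alpha c_\alpha z^\alpha\in\cO(\DD^d_4)$, put $f(Z)=\sum_\alpha c_\alpha Z^\alpha$ and
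$\|f\|_3=\sum_\alpha|c_\alpha|3^{|\alpha|}$. The map $f\mapsto f(Z)$ is a homomorphism.
By checking on monomials, we obtain $\|f(Z)\|\le\|f\|_3$ and
\begin{equation}
\label{fZ}
\|f(Z)-f\|\le Cn^{-1}\|f\|_3,\qquad
\|[D_j,f(Z)]-(\partial_jf)(Z)\|\le Ce^{-n^2}\|f\|_3.
\end{equation}
For a differential operator $Q=\sum_\alpha f_\alpha\partial^\alpha$ on $\DD^d_4$, let
$\Op_n(Q)=\sum_\alpha f_\alpha(Z)D^\alpha$. If $Q,Q'$ have order at most $l$, then
\begin{equation}
\label{Op}
\begin{gathered}
\|\Op_n(Q)\|\le C_ln^{11l}|Q|_l,\\
\|\Op_n(Q)\Op_n(Q')-\Op_n(QQ')\|\le C_ln^{22l}e^{-n^2}|Q|_l|Q'|_l,
\end{gathered}
\end{equation}
where $|Q|_l=\sum_{|\alpha|,|\beta|\le l}\|\partial^\beta f_\alpha\|_3$. To get the second estimate,
move the $D_j$'s to the right one at a time by means of \eqref{fZ}.

Choose charts $\varkappa_\nu\colon\DD^d_4\to X$ ($\nu\in\N$) with relatively compact images such that
the sets $\varkappa_\nu(\DD^d_1)$ cover $X$, and put $K_\nu=\varkappa_\nu(\ol{\DD^d_1})$.
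Let $\cG$ be the algebra of all families $b=(b_{\nu n})_{\nu,n\ge1}$ of holomorphic functions
$\CC^\times\to B$. The $n$th pair of operators will be used on the annuli
\[
\Lambda_{n,s}=\{h\in\CC: e^{-n-s}\le|h|\le e^{-n+s}\}\qquad(n\ge0,\ s\ge1),
\]
where $s$ is a real parameter. For $N\in\N$ and $b\in\cG$, define
\[
\|b\|_{N,s}=\max_{\nu\le N}\,\sup_{n\ge1}\,\max_{\Lambda_{n,s}}\|b_{\nu n}\|,\qquad
[b]_{N,s}=\max_{\nu\le N}\,\sup_{n\ge1}\,e^{Nn}\max_{\Lambda_{n,s}}\|b_{\nu n}\|.
\]
These quantities may be infinite. Finally, define linear maps $\rho^N\colon A\to\cG$ by
\[
\rho^N(a)_{\nu n}(h)=\sum_{k=0}^Nh^k\Op_n\bigl(\varkappa_\nu^*L_k(a)\bigr).
\]
Note that $\rho^N(1)=1$ and $\rho^N(h)=h$ for $N\ge1$.

\begin{lemma}
\label{lem:rho}
There is an increasing defining sequence $(p_N)$ of submultiplicative seminorms on $A$ such that,
for all $a,b\in A$ and with $C=C(N,s)$,
\begin{items}
\item $\|\rho^N(a)\|_{N,s}\le Cp_N(a)$;
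\item $[\rho^N(a)\rho^N(b)-\rho^N(a\star b)]_{N,s}\le Cp_N(a)p_N(b)$;
\item $[\rho^{N+1}(a)-\rho^N(a)]_{N,s}\le Cp_N(a)$;
\item $\max_{\Lambda_{n,s}}\|\rho^N(a)_{\nu n}-a_0\circ\varkappa_\nu\|\to0$ as $n\to\infty$, for each $\nu$.
\end{items}
\end{lemma}
\begin{proof}
For fixed $N$, parts (i)--(iii) involve only the operators $\varkappa_\nu^*L_k(a)$ with
$\nu\le N$ and $k\le N+1$. Let $l$ bound their orders. By Proposition~\ref{prop:AM}, we may
choose $p_N$ dominating their norms $|\cdot|_l$.
On $\Lambda_{n,s}$ we have $|h|\le e^{s-n}$. By \eqref{Op}, a term containing $h^k$ is therefore
$O(e^{-kn}n^{c})$, where $c$ does not depend on $n$. This gives (i) and (iii), and, together with
\eqref{fZ}, it gives (iv). It also bounds the terms in (ii) containing $h^k$ with $k>N$.
For $k\le N$, the coefficient of $h^k$ in (ii) is $O(n^ce^{-n^2})p_N(a)p_N(b)$ by \eqref{L} and \eqref{Op}.
\end{proof}

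The next lemma is a version of Borel's summation of asymptotic series.

\begin{lemma}
\label{lem:Borel}
For each $a\in A$ there is $y\in\cG$ such that $[y-\rho^N(a)]_{N,s}<\infty$ for all $N$ and $s$.
\end{lemma}
\begin{proof}
Let $k(\nu,n)$ be the largest integer $k\in[0,n]$ such that
$\|\Op_n(\varkappa_\nu^*L_j(a))\|\le e^{n/2}$ for $1\le j\le k$. By \eqref{Op},
$k(\nu,n)\to\infty$ as $n\to\infty$. Put $y_{\nu n}=\rho^{k(\nu,n)}(a)_{\nu n}$.
Fix $N,s,\nu$. For large $n$ we have $k(\nu,n)\ge N$, and $|h|\le1/2$ on $\Lambda_{n,s}$. On this annulus,
\[
\|y_{\nu n}(h)-\rho^N(a)_{\nu n}(h)\|\le2|h|^{N+1}e^{n/2}\le Ce^{-Nn}.\qedhere
\]
\end{proof}

\section{Constructing the deformations}
\label{sect:constr}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $X\subset\CC^m$ be a closed complex submanifold, and let $\star$ be a star product on $X$.
Equip $X$ with the Poisson bracket of $\star$. Then $\cO(X)$ has a deformation $R$ over $\CC$ such that
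\begin{items}
\item $R$ is continuously embedded in $\cO(\CC^\times,\cF(\CC^m))$, and evaluation induces
topological isomorphisms $R_\lambda\cong\cF(\CC^m)$ for all $\lambda\ne0$;
\item the bundle $\sE(R)$ is continuous;
\item $\sE(R)$ is a strict Fr\'echet deformation quantization of the Poisson algebra generated
by the coordinates, and the sections $\lambda\mapsto j_\lambda f$ are continuous;
\item $\CC[[h]]\ptens{\cO(\CC)}R\cong(\cO(X)[[h]],\star)$ as Fr\'echet $\CC[[h]]$-algebras.
\end{items}
In particular, every Stein Poisson manifold has a continuous deformation over $\CC$.
\end{theorem}

In this section we construct $R$ and prove (i). Let $x_1,\dots,x_m\in\cO(X)\subset A$ be the
coordinates, and let $y_1,\dots,y_m\in\cG$ correspond to them by Lemma~\ref{lem:Borel}.
Write $\cF=\cF(\CC^m)$. Substituting $y_j$ for $\zeta_j$ gives a homomorphism
\[
\gamma\colon\cO(\CC^\times,\cF)\to\cG,\qquad
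\sum_\alpha c_\alpha(h)\zeta_\alpha\mapsto\sum_\alpha c_\alpha(h)y_\alpha(h).
\]
In each component $(\nu,n)$ the series converges locally uniformly on $\CC^\times$, and its
sum depends continuously on the argument of $\gamma$.
For $(u,a)\in\cO(\CC^\times,\cF)\times A$, put
\begin{equation}
\label{P}
P_{N,s}(u,a)=\max_{h\in\Lambda_{0,s}}\|u(h)\|_N+p_N(a)+[\gamma(u)-\rho^N(a)]_{N,s},
\end{equation}
and define
\[
R=\{(u,a): P_{N,s}(u,a)<\infty\text{ for all }N,s\},\qquad\sigma(u,a)=a_0.
\]
Thus $(u,a)\in R$ means that $a$ is the asymptotic expansion of $u$ at $h=0$, as seen in the
representations of Section~\ref{sect:asympt}.

\begin{prop}
\label{prop:R}
With the seminorms \eqref{P} and the componentwise multiplication, $R$ is a deformation of
$\cO(X)$ over $\CC$. The projection $(u,a)\mapsto u$ is injective on $R$.
\end{prop}
\begin{proof}
The seminorms increase with $s$, and $P_{N,s}\le CP_{N+1,s}$ by Lemma~\ref{lem:rho}~(iii).
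So they form a directed family with a countable cofinal subfamily. A Cauchy sequence in $R$
converges in $\cO(\CC^\times,\cF)\times A$, and each $P_{N,s}$ is lower semicontinuous on this
product. Hence $R$ is a Fr\'echet space.

Let $r=(u,a)$ and $r'=(u',a')$ belong to $R$. Put $e=\gamma(u)-\rho^N(a)$ and
$e'=\gamma(u')-\rho^N(a')$. Then
\[
\gamma(uu')-\rho^N(a\star a')=ee'+e\rho^N(a')+\rho^N(a)e'
+\bigl(\rho^N(a)\rho^N(a')-\rho^N(a\star a')\bigr).
\]
By Lemma~\ref{lem:rho}~(i) and (ii), $P_{N,s}(rr')\le CP_{N,s}(r)P_{N,s}(r')$.
Thus $CP_{N,s}$ is submultiplicative, and $R$ is an Arens--Michael algebra. It contains the central
element $h=(h,h)$, so the entire functional calculus makes it an $\cO(\CC)$-algebra.
Clearly, $h$ is not a zero divisor.

By the choice of $y_j$, we have $(\zeta_j,x_j)\in R$. The universal property of $\cF$ yields a
continuous homomorphism
\[
\iota\colon\cF\to R,\qquad\zeta_j\mapsto(\zeta_j,x_j).
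\]
The first component of $\iota(v)$ is the constant function $v$. The map $\sigma\iota$ is the
composite of the surjections $\cF\to\cO(\CC^m)\to\cO(X)$, so $\sigma$ is onto.

Suppose that $(u,a)\in\Ker\sigma$, and write $a=ha'$. By \eqref{L},
$\rho^{N+1}(a)=h\rho^N(a')$, whence
\[
[\gamma(u/h)-\rho^N(a')]_{N,s}\le e^s[\gamma(u)-\rho^{N+1}(a)]_{N+1,s}<\infty.
\]
Therefore $(u/h,a')\in R$, and $\Ker\sigma=hR$. The condition on commutators is read off from the
second component.

Finally, if $(0,a)\in R$, then $a_0=0$ by Lemma~\ref{lem:rho}~(iv). Dividing by $h$ and repeating
the argument, we get $a=0$.
\end{proof}

We say that $s$ is \emph{regular} for $\lambda\in\CC^\times$ if $\lambda$ lies on the boundary of
none of the annuli $\Lambda_{n,s}$, $n\ge0$. For a given $\lambda$, all but countably many $s$ are regular.

\begin{lemma}
\label{lem:div}
If $s$ is regular for $\lambda\ne0$, then there is $C=C(N,s,\lambda)$ such that
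\[
P_{N,s}(r)\le CP_{N,s}\bigl((h-\lambda)r\bigr)\qquad\bigl(r\in\cO(\CC^\times,\cF)\times A\bigr).
\]
\end{lemma}
\begin{proof}
Let $r=(u,a)$ and $(h-\lambda)r=(u',a')$. Since $h-\lambda$ is invertible in $A$, we have
$p_N(a)\le Cp_N(a')$. The boundary circles accumulate only at $0$, so their union is at a distance
$\delta>0$ from $\lambda$. By the maximum principle, every vector-valued holomorphic function $b$ on
$\CC^\times$ satisfies
\[
\max_{\Lambda_{n,s}}\|b\|\le\delta^{-1}\max_{\Lambda_{n,s}}\|(h-\lambda)b\|\qquad(n\ge0).
\]
This bounds the first term of \eqref{P}. It also bounds the third term, in view of
Lemma~\ref{lem:rho}~(ii) and of the identity
\[
(h-\lambda)\bigl(\gamma(u)-\rho^N(a)\bigr)=\bigl(\gamma(u')-\rho^N(a')\bigr)
+\bigl(\rho^N(a')-\rho^N(h-\lambda)\rho^N(a)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main} (i)}]
For $\lambda\ne0$, the evaluation $(u,a)\mapsto u(\lambda)$ has the continuous right inverse $\iota$.
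If $(u,a)\in R$ and $u(\lambda)=0$, then $(u/(h-\lambda),(h-\lambda)^{-1}a)$ belongs to $R$ by
Lemma~\ref{lem:div}. So the kernel of the evaluation is $(h-\lambda)R$.
\end{proof}

\section{The continuity of $\sE(R)$}
\label{sect:cont}

We start with two general observations about a Fr\'echet $\cO(\Omega)$-algebra $R$.

\begin{lemma}
\label{lem:crit}
Suppose that for each $P$ in a directed defining family of seminorms on $R$ there exist seminorms
$Q^\lambda$ on the fibers and a continuous seminorm $P'$ on $R$ such that
$P^\lambda\le Q^\lambda\le P'^\lambda$ for all $\lambda$, and such that
$\lambda\mapsto Q^\lambda(r_\lambda)$ is continuous for each $r\in R$. Then $\sE(R)$ is continuous.
\end{lemma}
\begin{proof}
The seminorms $Q$ form a family equivalent to the family of quotient seminorms. For $v\in R_\lambda$
we have $|Q^\lambda(v)-Q^\lambda(r_\lambda)|\le P'^\lambda(v-r_\lambda)$. Every point of $\sE(R)$ lies on
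a section $\lambda\mapsto r_\lambda$, so the description of the topology by tubes shows that $Q$ is continuous.
\end{proof}

\begin{lemma}
\label{lem:Lip}
If $P(b)\le CP((h-\mu)b)$ for all $b\in R$, then for each $r\in R$ the function
$\lambda\mapsto P^\lambda(r)$ is continuous at $\mu$.
\end{lemma}
\begin{proof}
For $|\lambda-\mu|\le1/(2C)$ we have $P(b)\le2CP((h-\lambda)b)$. Hence
$P(r-(h-\lambda)b)\le P(r)$ implies $P(b)\le4CP(r)$, and the infimum defining $P^\lambda(r)$
may be taken over the $b$'s satisfying the latter bound. It is then an infimum of functions of
$\lambda$ with the common Lipschitz constant $4CP(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main} (ii)}]
Fix $N$ and $s$. We construct $Q$ as in Lemma~\ref{lem:crit} for $P=P_{N,s}$.
To remove possible jumps on the boundary circles, put
\[
\bar P^\lambda(r)=\int_s^{s+1}P_{N,t}^\lambda(r)\,dt.
\]
The integrand is nondecreasing in $t$, so $P^\lambda_{N,s}\le\bar P^\lambda\le P^\lambda_{N,s+1}$.
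Let $\mu\ne0$. By Lemmas~\ref{lem:div} and~\ref{lem:Lip}, for almost all $t$ the integrand is
continuous at $\lambda=\mu$. It is bounded by $P_{N,s+1}(r)$. By dominated convergence,
$\lambda\mapsto\bar P^\lambda(r)$ is continuous on $\CC^\times$.

It remains to treat $\lambda=0$. Since $P^0_{N,s+1}$ is a continuous seminorm on $R_0\cong\cO(X)$,
there exist $M\in\N$ and $C_0>0$ such that
\begin{equation}
\label{C0}
P^0_{N,s+1}(r)\le C_0S^0(r),\qquad\text{where}\quad
S^0(r)=\max_{K_1\cup\dots\cup K_M}|\sigma r|.
\end{equation}
Let $\chi(t)=\max\{0,1-|t|\}$. For $\lambda\ne0$ and $r=(u,a)$, define
\[
S^\lambda(r)=\sum_{n\ge1}\chi(n+\log|\lambda|)\max_{\nu\le M}\|\gamma(u)_{\nu n}(\lambda)\|.
\]
This depends only on $u(\lambda)$, so it is a seminorm on $R_\lambda$. The $n$th weight vanishes unless
$\lambda\in\Lambda_{n,1}$. The sum of the weights is at most $1$, and it equals $1$ for $|\lambda|\le e^{-1}$.
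On $\Lambda_{n,1}$ we have
\[
\|\gamma(u)_{\nu n}-\rho^M(a)_{\nu n}\|\le e^{-Mn}P_{M,1}(r)\qquad(\nu\le M).
\]
By Lemma~\ref{lem:rho}~(iv), it follows that $S^\lambda(r)\to S^0(r)$ as $\lambda\to0$. Thus
$\lambda\mapsto S^\lambda(r)$ is continuous on $\CC$. By Lemma~\ref{lem:rho}~(i), we have
$S^\lambda(r)\le CP_{M,1}(r)$ for all $\lambda$, and hence $S^\lambda\le CP^\lambda_{M,1}$.

Now put $Q^\lambda=\max\{\bar P^\lambda,C_0S^\lambda\}$. This satisfies the inequalities of
Lemma~\ref{lem:crit}, and $Q^\lambda(r)$ is continuous on $\CC^\times$. By upper semicontinuity and \eqref{C0},
\[
\limsup_{\lambda\to0}\bar P^\lambda(r)\le P^0_{N,s+1}(r)\le C_0S^0(r).
\]
Therefore $Q^\lambda(r)\to C_0S^0(r)=Q^0(r)$ as $\lambda\to0$.
\end{proof}

\section{Relations to Rieffel's quantization and to formal deformations}
\label{sect:rel}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main} (iii)}]
The Poisson algebra $\cA$ generated by the coordinates is dense in $\cO(X)$ and has a countable basis
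$f_1,f_2,\dots$. Choose $v_k\in\cF$ with $\sigma\iota(v_k)=f_k$, and define a linear map
$T\colon\cA\to R$ by $Tf_k=\iota(v_k)$. The $v_k$'s are linearly independent. Together with the
$\zeta_j$'s they generate a dense subalgebra $V\subset\cF$ of countable dimension.

There is a family $(b_k(t))_{k\ge1}$, $t\ge0$, of bases of $V$ such that $b_k(t)=v_k$ for $t\ge k$, and
such that each $b_k$ is locally a continuous path in a finite-dimensional space. To construct it, let
$(b_k(0))$ enumerate a basis of $V$ containing all the $v_k$'s. During the time interval $[k-1,k]$, exchange
$v_k$ with the vector in position $k$, if they differ. This is done by a path in $\mathrm{GL}_2(\CC)$ joining the
identity to the transposition, and the other vectors are left fixed.

For $\lambda\ne0$, put $j_\lambda f_k=b_k(1/|\lambda|)\in\cF=R_\lambda$. Then $j_\lambda$ maps $\cA$
bijectively onto $V$. For each $f\in\cA$ we have $j_\lambda f=(Tf)_\lambda$ for all small $\lambda$, so the
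section $\lambda\mapsto j_\lambda f$ is continuous on $\CC$. Finally,
\begin{equation}
\label{T}
[Tf,Tg]-ihT\{f,g\}\in h^2R
\end{equation}
by the definition of a deformation. This implies \eqref{Rieffel}.
\end{proof}

Part (iv) follows by applying the next lemma to the projection $\theta(u,a)=a$.

\begin{lemma}
\label{lem:ext}
Let $R$ be a deformation of $\cO(X)$ over $\Omega$, and let $A$ be $\cO(X)[[h]]$ with a Fr\'echet
$\CC[[h]]$-algebra structure. Suppose that $\theta\colon R\to A$ is a continuous homomorphism with
$\theta(h)=h$ and $\theta(r)\equiv\sigma r \pmod h$. Then $\theta$ induces a topological isomorphism
$\CC[[h]]\ptens{\cO(\Omega)}R\cong A$.
\end{lemma}
\begin{proof}
Denote the formal variable by $t$. The tensor product is $R[[t]]/J$, where $J$ is the closed
$\CC[[t]]$-submodule generated by the elements $f(t)r-f(h)r$, with $f\in\cO(\Omega)$ and $r\in R$.
The continuous homomorphism
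\[
\tilde\theta\colon R[[t]]\to A,\qquad\sum_kr_kt^k\mapsto\sum_kh^k\theta(r_k),
\]
vanishes on $J$, because polynomials are dense in $\cO(\Omega)$. It is onto, because $\sigma$ is onto and
the $r_k$'s can be chosen successively.

Induction on $N$ gives $\theta^{-1}(h^NA)=h^NR$. So, if $\xi=\sum_kr_kt^k\in\Ker\tilde\theta$, then
$\sum_{k<N}h^kr_k=h^Nb_N$ for some $b_N\in R$. The polynomial $\sum_{k<N}r_kt^k-b_Nt^N$ vanishes at
$t=h$, and hence lies in $J$. It tends to $\xi$ as $N\to\infty$. Thus $\Ker\tilde\theta=J$, and the
Open Mapping Theorem applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Quadratic brackets on balls}
\label{sect:quad}

Fix a norm on $\CC^n$ and $r\in(0,+\infty]$, and let $D$ be the open ball of radius $r$ centered at $0$.
Let $V$ be the space of linear forms with the dual norm. We give $V^{\otimes d}$ the projective
norm, and we regard $S^dV$ and $\bigwedge^2V$ as subspaces of tensor powers. As in
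\cite[Section~3]{Pir}, consider the Fr\'echet--Arens--Michael algebra
\[
F=\Bigl\{v=\sum_{d\ge0}v_d: v_d\in V^{\otimes d},\
\|v\|_\rho=\sum_d\|v_d\|\rho^d<\infty\ \ \forall\rho\in(0,r)\Bigr\}.
\]

\begin{theorem}
\label{thm:quad}
For each Poisson bracket on $\CC^n$ with $\{V,V\}\subset S^2V$ there exist a disk $\Omega$ and a closed
ideal $I\subset\cO(\Omega,F)$ such that $R=\cO(\Omega,F)/I$ is a continuous deformation of $\cO(D)$, and
\begin{items}
\item each fiber of $R$ is a completion of a graded algebra generated by $V$, with Hilbert series $(1-t)^{-n}$;
\item the continuous $\cO(\Omega)$-linear maps $R\to\cO(\Omega)$ separate the points of $R$;
\item $\sE(R)$ is a strict Fr\'echet deformation quantization of the polynomial algebra;
\item $\CC[[h]]\ptens{\cO(\Omega)}R$ is isomorphic to $\cO(D)[[h]]$ as a Fr\'echet $\CC[[h]]$-module,
and so is a formal deformation of $\cO(D)$.
\end{items}
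\end{theorem}
\begin{proof}
\emph{The relations.} For a linear map $\beta\colon\bigwedge^2V\to S^2V$, let
\[
\mu_d(\beta)\colon\bigoplus_{j=1}^{d-1}V^{\otimes(j-1)}\otimes{\textstyle\bigwedge^2V}\otimes
V^{\otimes(d-j-1)}\to V^{\otimes d}
\]
be the sum of the maps $1\otimes(1+\beta)\otimes1$. The image of $\mu_d(0)$ is the kernel of the
symmetrization. Kontsevich's star product of a quadratic bracket preserves the grading
\cite[\S2.3]{K01}. Its relations of degree two form the graph of a formal series $\hat\beta(h)$ with
\begin{equation}
\label{beta}
\hat\beta(h)(x\otimes y-y\otimes x)=-ih\{x,y\}+O(h^2)\qquad(x,y\in V).
\end{equation}
The triple star product maps $V^{\otimes3}[[h]]$ onto $S^3V[[h]]$ and kills the image of
$\mu_3(\hat\beta)$. Hence $\hat\beta$ solves the polynomial equations
$\operatorname{rank}\mu_3(\beta)\le\operatorname{rank}\mu_3(0)$.

Artin's theorem \cite{Art} states that a formal solution of a finite system of analytic equations agrees
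with a convergent solution up to any prescribed order. So there is a solution $\beta(h)$, holomorphic on
a disk $\Omega$, which satisfies \eqref{beta}. The cokernel of $\mu_3(\beta)$ over $\CC[[h]]$ is then free.
By Drinfeld's theorem (\cite{Dr}; see also \cite[Chapter~6]{PP}), a formal quadratic deformation of the
polynomial algebra that is flat in degree three is flat in all degrees. Thus, for each $d$, the generic
rank of $\mu_d(\beta(\lambda))$ equals the rank of $\mu_d(0)$.

The images of $\mu_d(\beta(\lambda))$ therefore define a holomorphic map to a Grassmannian, off a discrete
subset of $\Omega\setminus\{0\}$. This map is meromorphic on the disk, so it extends to a holomorphic family of
subspaces $J_d(\lambda)\subset V^{\otimes d}$, $\lambda\in\Omega$. By continuity, $J_d(\lambda)$ always
contains the image of $\mu_d(\beta(\lambda))$, and $J(\lambda)=\bigoplus_dJ_d(\lambda)$ is an ideal of the
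tensor algebra. Its quotient has Hilbert series $(1-t)^{-n}$, and $J(0)$ is the commutator ideal. Put
\[
I=\{u\in\cO(\Omega,F): u(\lambda)_d\in J_d(\lambda)\text{ for all }d,\lambda\}.
\]
By continuity again, $hu\in I$ implies $u\in I$. So $h$ is not a zero divisor in $R$.

\emph{The fibers.} Holomorphic vector bundles on a disk are trivial. Hence every element of
$J(\lambda)$ is a value of an element of $I$, and $R_\lambda=F/\ol{J(\lambda)}$. This proves (i).
By \cite[Theorem~7.1]{Pir}, the bundle of a quotient of $\cO(\Omega,F)$ is continuous provided that, on
a dense subalgebra, the fiber quotients of the norms $\|\cdot\|_\rho$ are continuous in $\lambda$.
If $u$ has finitely many homogeneous components, these quotient norms are the finite sums
$\sum_d\rho^d\dist(u(\lambda)_d,J_d(\lambda))$, which are continuous. So $\sE(R)$ is continuous.

Evaluation of tensors at points gives a continuous homomorphism $R_0\to\cO(D)$. The completion of $R_0$ in
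the quotient norm of $\|\cdot\|_\rho$ is a commutative Banach algebra, in which the joint spectrum of the
coordinates lies in the closed ball of radius $\rho$. By the continuity of the holomorphic functional
calculus, this norm is continuous on polynomials for the topology of $\cO(D)$. Polynomials are dense in
both algebras, so $R_0\cong\cO(D)$. This defines $\sigma$.

\emph{Division by $h$.} Let $u\in\cO(\Omega,F)$ and suppose that $v=u(0)\in\ol{J(0)}$. Then
$v_d=\frac1{d!}\sum_{g\in S_d}(1-g)v_d$. Write $g=s_{j_1}\cdots s_{j_l}$, where $s_j=(j\ \,j+1)$ and
$l\le d^2$. We have $1-g=\sum_k(1-s_{j_k})s_{j_{k+1}}\cdots s_{j_l}$, and permutations act isometrically.
Therefore
\[
v_d=\sum_j(1-s_j)w_{dj},\qquad\sum_j\|w_{dj}\|\le d^2\|v_d\|.
\]
Let $\tilde v_d(h)$ be obtained by applying $1+\beta(h)$ to the factors $j,j+1$ of the $j$th summand.
Then $\tilde v_d(h)\in J_d(h)$ and $\|\tilde v_d(h)\|\le2\|1+\beta(h)\|d^2\|v_d\|$. The factor $d^2$ is
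absorbed by increasing $\rho$, so $\tilde v=\sum_d\tilde v_d$ belongs to $I$. Since $u-\tilde v$ vanishes
at $0$, it is divisible by $h$. Thus $\Ker\sigma=hR$. The commutator in $R$ now induces a continuous
biderivation of $\cO(D)$. By \eqref{beta}, it agrees with the given bracket on $V$, and hence everywhere.
So $R$ is a deformation.

\emph{The remaining assertions.} Choose holomorphic trivializations
$j_\lambda\colon S^dV\to V^{\otimes d}/J_d(\lambda)$ which are the natural maps at $\lambda=0$.
The coordinates in these trivializations give (ii). For a polynomial $f$, the section
$\lambda\mapsto j_\lambda f$ comes from an element $Tf\in R$ with $\sigma Tf=f$. So \eqref{T} gives (iii).

Symmetrization is continuous on $F$ and induces a continuous linear right inverse $T_0$ of $\sigma$.
Each $a\in R$ has a unique expansion $a\equiv\sum_{k<N}h^kT_0f_k\pmod{h^NR}$, $N\in\N$, and the $f_k$'s
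depend continuously on $a$. Put $\theta(a)=\sum_kh^kf_k$. This map induces bijections modulo every power of $h$.
Consequently, $f*g=\theta(T_0f\cdot T_0g)$ defines a Fr\'echet $\CC[[h]]$-algebra structure on
$\cO(D)[[h]]$ for which $\theta$ is a homomorphism. Now (iv) follows from Lemma~\ref{lem:ext}.
\end{proof}

\section{The nonprojectivity of deformations}
\label{sect:nonproj}

In order to cover the algebras of \cite{Pir} as they stand, we use weaker hypotheses in this section.
Let $X$ be a Stein Poisson manifold, and let $\Omega\subset\CC$ be any domain containing $0$. Let $R$ be a
Fr\'echet--Arens--Michael $\cO(\Omega)$-algebra, and let $\sigma\colon R\to\cO(X)$ be a continuous
surjective homomorphism with kernel $\ol{hR}$. We assume that, for all $a,b$ in some dense subspace $R'\subset R$,
\begin{equation}
\label{weak}
[a,b]=ihc\quad\text{for some $c\in R$ with }\sigma c=\{\sigma a,\sigma b\}.
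\end{equation}
Every deformation satisfies these conditions.

Recall that a Fr\'echet module is \emph{topologically projective} if its morphisms lift along every
epimorphism of Fr\'echet modules that has a continuous linear right inverse. Topologically free modules
have this property.

\begin{theorem}
\label{thm:zero}
Under the above assumptions, the following holds.
\begin{items}
\item If there is a nonzero continuous $\cO(\Omega)$-linear map $R\to\cO(\Delta)$, where
$\Delta\subset\Omega$ is a disk centered at $0$, then the Poisson bivector vanishes at some point of $X$.
\item If $R$ is topologically projective over $\cO(\Omega)$, then the Poisson bivector vanishes identically.
\end{items}
\end{theorem}

The idea is to find a seminorm on $\cO(X)$ for which Hamiltonian vector fields are bounded, and then to
argue as in the Singer--Wermer theorem \cite{SW}. We use the Kleinecke--Shirokov theorem \cite{Kl,Sh}:
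if $S,T$ are bounded operators and $[S,T]$ commutes with $T$, then $[S,T]$ is quasinilpotent.

\begin{proof}
(i) Let $\varphi$ be the given map. After dividing it by a power of $h$, we may assume that
$\varphi(a)(0)\ne0$ for some $a$. Fix $\delta>0$ with $\ol{\DD_\delta}\subset\Delta$, and choose a continuous
submultiplicative seminorm $p$ on $R$ with $\sup_{\DD_\delta}|\varphi(a)|\le p(a)$ for all $a$.
Let $\Psi$ be the set of all linear maps $\psi\colon R\to H^\infty(\DD_\delta)$ such that
$\psi(ha)=h\psi(a)$ and $\|\psi(a)\|_\infty\le p(a)$. Each functional $a\mapsto\psi(a)(0)$ vanishes on
$\ol{hR}$. Hence
\[
q(\sigma a)=\sup_{\psi\in\Psi}|\psi(a)(0)|
\]
is a well-defined, nonzero, continuous seminorm on $\cO(X)$.

Let $a\in R$, $f=\sigma a$, and $\psi\in\Psi$. The map $b\mapsto\psi(ab)$ belongs to $p(a)\Psi$, so
\begin{equation}
\label{M}
q(fg)\le p(a)q(g)\qquad(g\in\cO(X)).
\end{equation}
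Since $\sigma[a,b]=0$, the function $\psi([a,b])$ vanishes at $0$. By the Schwarz lemma, the map
$b\mapsto(ih)^{-1}\psi([a,b])$ belongs to $2\delta^{-1}p(a)\Psi$. If $a\in R'$, then \eqref{weak} gives
\begin{equation}
\label{H}
q(\{f,g\})\le2\delta^{-1}p(a)q(g)
\end{equation}
for $g\in\sigma(R')$, and by continuity for all $g\in\cO(X)$.

Let $E\neq0$ be the Banach space associated with $q$. By \eqref{M} and \eqref{H}, the multiplication
operators $M_g$, $g\in\cO(X)$, and the operators $H_f=\{f,\cdot\}$, $f\in\sigma(R')$, are bounded on $E$.
The commutator $[H_f,M_g]=M_{\{f,g\}}$ commutes with $M_g$, and so it is quasinilpotent.

By \eqref{M}, the homomorphism $g\mapsto M_g$ is continuous. Composing it with a character of the closure of its
image, we get a continuous character of $\cO(X)$, that is, the evaluation at a point $x$.
Characters vanish on quasinilpotent elements, so $\{f,g\}(x)=0$ for all $f\in\sigma(R')$ and $g\in\cO(X)$.
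By density this holds for all $f$, and the bivector vanishes at $x$.

(ii) Let $x\in X$. The evaluation $\cO(\Omega)\to\CC$ at $0$ has a continuous linear right inverse.
By projectivity, there is a morphism $\varphi\colon R\to\cO(\Omega)$ with $\varphi(a)(0)=(\sigma a)(x)$.
The seminorm $q$ constructed from $\varphi$ satisfies $|w(x)|\le q(w)$ for all $w\in\cO(X)$.
For $w=\{f,g\}$ with $f\in\sigma(R')$, we obtain
\[
|w(x)|\le q(w^k)^{1/k}\le\bigl(\|M_w^k\|\,q(1)\bigr)^{1/k}\to0\qquad(k\to\infty).
\]
So the bivector vanishes at $x$.
\end{proof}

\begin{corollary}
For $n\ge2$ and $r\in(0,+\infty]$, the algebra $\cO_{\mathrm{def}}(\BB^n_r)$ of \cite{Pir} is not
topologically projective over $\cO(\CC^\times)$.
\end{corollary}
\begin{proof}
This is a Fr\'echet--Arens--Michael algebra whose fiber over $z=1$ is $\cO(\BB^n_r)$ \cite[Section~5]{Pir}.
Put $h=z-1$, and let $R'$ be the dense subalgebra generated by $z^{\pm1},x_1,\dots,x_n$. The relations
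$x_jx_k=zx_kx_j$ ($j<k$) imply \eqref{weak} for the nonzero bracket $\{x_j,x_k\}=-ix_jx_k$ ($j<k$).
\end{proof}

The same argument gives another proof of the corresponding result for the polydisk \cite[Theorem~6.4]{Pir}.

\section{The size of the fibers}
\label{sect:size}

We say that a Fr\'echet space $E$ has \emph{finite functional dimension} if for each continuous seminorm $p$
there exist a continuous seminorm $p'$, a number $\kappa>0$, and subspaces $E_j\subset E$ with $\dim E_j\le j$,
such that
\begin{equation}
\label{width}
\dist_p(v,E_j)\le e^{-j^\kappa}p'(v)\qquad(v\in E,\ j\in\N).
\end{equation}
This is a form of a classical condition of Kolmogorov, which is satisfied by the spaces of holomorphic
functions on complex manifolds. Truncation of power series shows that it also holds for the fibers
in Theorem~\ref{thm:quad} and in \cite{Pir}.

\begin{theorem}
\label{thm:trace}
Let $R$ be a continuous deformation of $\cO(X)$. Suppose that $R_\lambda$ has finite functional dimension
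for a sequence of nonzero $\lambda$'s tending to $0$. Then there is a continuous linear functional $\tau$ on
$\cO(X)$ such that $\tau(1)=1$ and $\tau(\{f,g\})=0$ for all $f,g$.
\end{theorem}

For example, no Stein open subset of $\CC^{2n}$ with the standard symplectic structure has such a deformation.
The proof rests on a Wintner--Wielandt theorem for sums of commutators. We obtain it by taking traces over
almost invariant subspaces, in the manner of the F\o lner condition in \cite{Con}.

\begin{lemma}
\label{lem:sum}
Let $A$ be a Fr\'echet--Arens--Michael algebra of finite functional dimension, and let $p\ne0$ be a continuous
submultiplicative seminorm on $A$. If $1-c=\sum_{k=1}^l[a_k,b_k]$, then $p(c)\ge1/4$.
\end{lemma}
\begin{proof}
Assume that $p(c)<1/4$. Put $t_1=2c$, $t_{2k}=\eta a_k$, and $t_{2k+1}=\eta b_k$, where $\eta>0$ is so small
that $\vartheta=\sum_jp(t_j)<1$. Choose a linear functional $\ell$ with $|\ell|\le p$ and $\ell(1)\ne0$.
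Let $H=\ell^2(W_{2l+1})$, with the standard basis $(e_\beta)$ and the isometries $S_je_\beta=e_{j\beta}$. Define
\[
\Gamma\colon A\to H,\quad\Gamma v=(\ell(t_\alpha v))_\alpha,\qquad\qquad
K\colon H\to H,\quad Ke_\beta=\Gamma t_\beta.
\]
We have $\|\Gamma v\|\le(1-\vartheta)^{-1}p(v)$. Hence $\sum_\beta\|Ke_\beta\|<\infty$, and $K$ is a nonzero
compact operator. The coordinates of $\Gamma(t_jv)$ are among those of $\Gamma v$. This fact and the given
identity imply, respectively, that
\begin{equation}
\label{K}
\|KS_j\xi\|\le\|K\xi\|,\qquad
K\Bigl(1-\tfrac12S_1-\eta^{-2}\sum_k[S_{2k},S_{2k+1}]\Bigr)=0.
\end{equation}

Let $s_1\ge s_2\ge\cdots$ be the singular values of $K$. We may assume that $p'$ in \eqref{width} is
submultiplicative. Approximate $K$ by replacing $t_\beta$ with $0$ for $|\beta|>k$, and with an almost nearest
element of $E_j$ for $|\beta|\le k$. This gives $s_{j+1}\le C\vartheta^k+C^{k+1}e^{-j^\kappa}$ for all $j,k$.
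Taking $k$ to be the integer part of a small multiple of $j^\kappa$, we see that $s_j$ decays faster than every
power of $j$.

Let $\eps>0$. We claim that there exist $M\le N\le(1+\eps)M$ with $s_N>0$ and $s_{N+1}\le\eps s_M$.
If $K$ has finite rank, take $M=N=\operatorname{rank}K$. Otherwise, if the claim fails, then the sequence
$M_0=1$, $M_{k+1}=\lfloor(1+\eps)M_k\rfloor+1$ satisfies $M_k\ge(1+\eps)^k$ and $s_{M_k}\ge\eps^ks_1$.
This contradicts the rapid decay.

Let $\Pi_N$ be the orthogonal projection onto the span of the first $N$ eigenvectors of $K^*K$. By \eqref{K},
\[
s_M\|\Pi_MS_j(1-\Pi_N)\xi\|\le\|KS_j(1-\Pi_N)\xi\|\le\|K(1-\Pi_N)\xi\|\le s_{N+1}\|\xi\|.
\]
Thus the trace norm of $\Pi_NS_j(1-\Pi_N)$ is at most $\eps M+(N-M)\le2\eps N$. Since the commutator of two
operators on $\Pi_NH$ has trace zero, it follows that
\[
|\tr(\Pi_N[S_{2k},S_{2k+1}]\Pi_N)|\le4\eps N.
\]
As $s_N>0$, we have $\Ker K\subset\Ker\Pi_N$. So the second identity in \eqref{K} holds with $\Pi_N$ in place
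of $K$. Multiplying it by $\Pi_N$ on the right and taking the trace, we get $N/2\le4l\eta^{-2}\eps N$.
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:trace}}]
Since $\sE(R)$ is continuous and $R_0\ne0$, there is a continuous submultiplicative seminorm $P$ on $R$ such that
$P^\lambda(1)>0$ for all small $\lambda$. If $\tau$ does not exist, then, by the Hahn--Banach theorem, $1$ lies in
the closed span of the brackets. As $\sigma$ is open, we can write
\[
1=\sum_k\{\sigma a_k,\sigma b_k\}+\sigma e,\qquad P(e)<1/8,
\]
with a finite sum. Hence $\sum_k[a_k,b_k]=ih(1-e-hc)$ for some $c\in R$. For $\lambda\ne0$, the element
$1-(e+\lambda c)_\lambda$ is therefore a sum of commutators in $R_\lambda$. For small $\lambda$ we have
$P^\lambda(e+\lambda c)<1/4$, which contradicts Lemma~\ref{lem:sum}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACG} M.~Ammar, V.~Chloup, S.~Gutt, \emph{Universal star products}, Lett. Math. Phys. \textbf{84} (2008), 199--215.
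\bibitem{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.
\bibitem{BS} S.~Barmeier, P.~Schmitt, \emph{Strict quantization of polynomial Poisson structures}, Comm. Math. Phys. \textbf{398} (2023), 1085--1127.
\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz, D.~Sternheimer, \emph{Deformation theory and quantization. I, II}, Ann. Physics \textbf{111} (1978), 61--151.
\bibitem{Con} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.
\bibitem{Dol} V.~Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. \textbf{191} (2005), 147--177.
\bibitem{Dr} V.~G.~Drinfeld, \emph{On quadratic commutation relations in the quasiclassical case}, Selecta Math. Soviet. \textbf{11} (1992), 317--326.
\bibitem{EHW} C.~Esposito, M.~Heins, S.~Waldmann, \emph{Convergent twist deformations}, arXiv:2602.16593.
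\bibitem{Kl} D.~C.~Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.
\bibitem{K01} M.~Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. \textbf{56} (2001), 271--294.
\bibitem{K03} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.
\bibitem{Li} H.~Li, \emph{Strict quantizations of almost Poisson manifolds}, Comm. Math. Phys. \textbf{257} (2005), 257--272.
\bibitem{MPS} M.~Matviichuk, B.~Pym, T.~Schedler, \emph{Creating quantum projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.
\bibitem{PS} M.~J.~Pflaum, M.~Schottenloher, \emph{Holomorphic deformation of Hopf algebras and applications to quantum groups}, J. Geom. Phys. \textbf{28} (1998), 31--44.
\bibitem{Pir} A.~Yu.~Pirkovskii, \emph{Nonformal deformations of the algebras of holomorphic functions on the polydisk and on the ball in $\CC^n$}, arXiv:2503.10640.
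\bibitem{PP} A.~Polishchuk, L.~Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser. \textbf{37}, Amer. Math. Soc., 2005.
\bibitem{Popa} S.~Popa, \emph{On commutators in properly infinite $W^*$-algebras}, in: Invariant subspaces and other topics, Birkh\"auser, 1982, 195--207.
\bibitem{Rf} M.~A.~Rieffel, \emph{Deformation quantization of Heisenberg manifolds}, Comm. Math. Phys. \textbf{122} (1989), 531--562.
\bibitem{Sh} F.~V.~Shirokov, \emph{Proof of a conjecture of Kaplansky}, Uspekhi Mat. Nauk \textbf{11} (1956), no.~4, 167--168.
\bibitem{SW} I.~M.~Singer, J.~Wermer, \emph{Derivations on commutative normed algebras}, Math. Ann. \textbf{129} (1955), 260--264.
\bibitem{Tao} T.~Tao, \emph{Commutators close to the identity}, J. Operator Theory \textbf{82} (2019), 369--382; arXiv:1805.11131.
\bibitem{Tay} J.~L.~Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. \textbf{9} (1972), 183--252.
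\bibitem{Wal} S.~Waldmann, \emph{Convergence of star products: from examples to a general framework}, EMS Surv. Math. Sci. \textbf{6} (2019), 1--31.
\end{thebibliography}

\end{document}
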